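# Peak state transfer from a sum of squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Schmeits characterized peak state transfer in two-reflection quantum walks and found all times at which it occurs. We give a short proof of their full theorem from the definitions. The squared distance between the evolved state and the target is an explicit sum of squares, and the theorem follows by asking when these squares vanish. The same identity handles periodicity and complex walks. We also reprove their classifications for toroidal grids and strongly regular graphs without the Conway–Jones theorem.

## 1. The theorem

We use the setting of [1]. Let $N$ be a real matrix with orthonormal columns $\phi_x=Ne_x$, indexed by a finite set $X$. Let $P$ be a real orthogonal projection on the space containing these columns. Put

$$R=2P-I,\qquad C=2NN^T-I,\qquad U=RC,\qquad B_t=N^TU^tN .$$

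Then $U$ is a *two-reflection walk* and $B=B_1$ is its *projected transition matrix*. Since $CN=N$, we have $B=N^TRN$, so $B$ is symmetric with eigenvalues in $[-1,1]$. Let $B=\sum_\theta\theta E_\theta$ be its spectral decomposition. For $u,v\in X$, define

$$\Lambda^{\pm1}=\{\theta:\pm E_\theta(u,v)>0\},\qquad \Lambda=\Lambda^{1}\cup\Lambda^{-1},\qquad \mu=\sum_\theta|E_\theta(u,v)| .$$

Times are positive integers. For $u\ne v$:

- There is *peak state transfer* from $u$ to $v$ at time $t$ if $|B_t(u,v)|=\mu$.
- There is *perfect state transfer* at time $t$ if $U^t\phi_u=\gamma\phi_v$ with $|\gamma|=1$. For a real walk, $\gamma=\pm1$.
- The indices $u,v$ are *strongly cospectral* if $E_\theta e_v=\pm E_\theta e_u$ for each $\theta$, where the sign may depend on $\theta$.

**Theorem 1** (Guo–Schmeits [1, Theorem 3.5]). *Let $u\neq v$ and $\Lambda\ne\emptyset$. There is peak state transfer from $u$ to $v$ at some time if and only if the following hold.*

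*(i) Each $\theta\in\Lambda$ can be written, necessarily uniquely, as $\theta=\cos(\pi p_\theta/q_\theta)$ with coprime integers $0\le p_\theta\le q_\theta$, $q_\theta>0$.*

*(ii) Let $\tau=\operatorname{lcm}\{q_\theta:\theta\in\Lambda\}$. For some $\gamma\in\{1,-1\}$, the integer $\tau p_\theta/q_\theta$ is even for all $\theta\in\Lambda^{\gamma}$ and odd for all $\theta\in\Lambda^{-\gamma}$.*

*In that case peak state transfer occurs precisely at the odd multiples of $\tau$. It is perfect state transfer if and only if $u$ and $v$ are strongly cospectral.*

## 2. Earlier proofs, and what is new

Perfect transfer in the arc-reversal walk was characterized by Zhan [4] for regular graphs, and by Kubota and Yoshino [5] for general graphs. To my knowledge, the only previous proof of Theorem 1 is the original one. It has three parts.

1. It imports the Chebyshev formula $B_t=T_t(B)$ from [2, 3], together with a lemma on the extrema of $T_t$.
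2. It proves $|B_t(u,v)|\le\mu\le1$ by four inequalities and analyses when they are tight. These are the triangle inequality, the bound $|T_t|\le1$, and Cauchy–Schwarz twice.
3. It passes to auxiliary time-dependent conditions. It then argues separately for necessity, sufficiency, odd multiples of $\tau$, even multiples, and non-multiples.

The chain of inequalities comes from continuous-time walks [8, Section 7.1]. It is also used by Chan and Zhan [6] and by Xu and Zhan [7]. The continuous-time analogue of Theorem 1, due to Coutinho, Guo and Schmeits [9], uses the triangle inequality and a separate minimal-time argument.

For *perfect* transfer there is a known shortcut, which is to project the vector equation defining the transfer onto each eigenspace (see, for example, [10, 11]). Peak transfer is defined by a scalar equation, so that shortcut does not apply directly.

**What is new** is the proof, based on identity (4) below. This identity replaces all four inequalities and their equality cases. It reduces peak transfer to one equation, $z^t=\pm s$, and solving that equation once replaces the five arguments about times. The proof uses no cited result beyond the spectral theorem.

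Some ingredients are known. Formula (1) is the formula of [2, 3], which has its roots in Szegedy's work [13]; we derive it in full. Choosing one sign per eigenspace is familiar from Godsil and Smith's treatment of strong cospectrality [12]. The closing parity observation has standard continuous-time counterparts [8, 11].

## 3. Proof of Theorem 1

Write $\theta=\cos\alpha_\theta$ with $0\le\alpha_\theta\le\pi$, and put $z_\theta=e^{i\alpha_\theta}$. Write $E_\theta(u,v)=s_\theta w_\theta$ with $s_\theta=\pm1$ and $w_\theta\ge0$, taking either sign if $w_\theta=0$. Let $z=(z_\theta)_{\theta\in\Lambda}$ and $s=(s_\theta)_{\theta\in\Lambda}$, with powers taken entrywise.

In this notation, (i) says that $\alpha_\theta/\pi$ is rational for $\theta\in\Lambda$, with reduced form $p_\theta/q_\theta$. Condition (ii) says that $z^\tau=\pm s$.

**The amplitudes.** Since $U^{-1}=CR$ and $CN=N$, we have $(U+U^{-1})N=(I+C)RN=2NB$. Multiplying on the left by $N^TU^t$ gives $B_{t+1}+B_{t-1}=2B_tB$. Also $\cos((t+1)\alpha)+\cos((t-1)\alpha)=2\cos(t\alpha)\cos\alpha$. So induction from $B_0=I$ and $B_1=B$ gives

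$$B_t=\sum_\theta\cos(t\alpha_\theta)E_\theta. \tag{1}$$

**The identity.** Let $\gamma=\pm1$. Expanding the squares, and using $\sum_\theta E_\theta=I$ and (1), we get

$$\Delta:=\sum_\theta\|s_\theta E_\theta e_u-E_\theta e_v\|^2=\sum_\theta\big(E_\theta(u,u)+E_\theta(v,v)-2s_\theta E_\theta(u,v)\big)=2-2\mu, \tag{2}$$

$$\Phi(t,\gamma):=\sum_{\theta\in\Lambda}w_\theta\,|z_\theta^t-\gamma s_\theta|^2=\sum_{\theta\in\Lambda}w_\theta\big(2-2\gamma s_\theta\cos(t\alpha_\theta)\big)=2\mu-2\gamma B_t(u,v). \tag{3}$$

These add up to $2-2\gamma B_t(u,v)$. As $B_t$ is symmetric, this says

$$\boxed{\ \|U^t\phi_u-\gamma\phi_v\|^2=\Delta+\Phi(t,\gamma).\ } \tag{4}$$

**Peak transfer.** By (3), there is peak transfer at time $t$ exactly when $\Phi(t,\gamma)=0$ for some $\gamma$, that is, when

$$z^t=\pm s. \tag{5}$$

This requires every entry of $z^t$ to be $\pm1$, that is, $t\alpha_\theta/\pi\in\mathbb Z$ for all $\theta\in\Lambda$. Equivalently, (i) holds and $t=j\tau$ for an integer $j$. In that case $z^t=(z^\tau)^j$ equals $z^\tau$ for odd $j$, and the all-ones vector $\mathbf 1$ for even $j$.

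But $s$ is not constant, because $\sum_{\theta\in\Lambda}w_\theta s_\theta=I(u,v)=0$ is a nonempty sum with positive weights. So (5) holds if and only if (i) and (ii) hold and $t$ is an odd multiple of $\tau$.

**Perfect transfer.** By (4), there is perfect transfer at time $t$ exactly when there is peak transfer at time $t$ and $\Delta=0$. The middle expression in (2) shows that $s_\theta$ is a sign minimizing its summand. So $\Delta=0$ exactly when each summand vanishes for some choice of sign, which is the definition of strong cospectrality. $\blacksquare$

The remaining sections are consequences and are not needed for Theorem 1.

## 4. By-products of the identity

Since $\Phi\ge0$ and $\Delta\ge0$, we recover the bounds $|B_t(u,v)|\le\mu\le1$ of [1, Lemma 3.1].

The identity also explains why peak transfer obeys the same arithmetic as perfect transfer. For each $\theta\in\Lambda$, pick a unit $\theta$-eigenvector $f_\theta$ of $B$. Put

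$$x=N\sum_{\theta\in\Lambda}\sqrt{w_\theta}\,f_\theta,\qquad y=N\sum_{\theta\in\Lambda}s_\theta\sqrt{w_\theta}\,f_\theta .$$

Then $\|x\|^2=\|y\|^2=\mu$, and $y^TU^tx=B_t(u,v)$ by (1). Hence $\Phi(t,\gamma)=\|U^tx-\gamma y\|^2$. So peak transfer from $u$ to $v$ is exactly perfect transfer from $x$ to $y$ in the same walk.

The walk is *periodic at $u$* if $U^t\phi_u=\pm\phi_u$ for some $t\ge1$. The least such $t$ is the *period*.

**Corollary 2** ([1, Theorem 3.7]). *Take $v=u$ in the definition of $\Lambda$. The walk is periodic at $u$ if and only if (i) holds. The period is then $\tau$ if the integers $\tau p_\theta/q_\theta$ all have the same parity, and $2\tau$ otherwise.*

*Proof.* The derivation of (4) did not use $u\ne v$. Now $s=\mathbf 1$ and $\Delta=0$, so $U^t\phi_u=\pm\phi_u$ exactly when $z^t=\pm\mathbf 1$. This requires (i) and $\tau\mid t$. Given (i), it holds at $t=2\tau$, and it holds at $t=\tau$ exactly when $z^\tau$ is constant. $\blacksquare$

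The complex case is outlined in [1, Section 7.1]. It needs only one change.

**Corollary 3.** *Let $N$ and $P$ be complex, with adjoints in place of transposes. Write $E_\theta(u,v)=s_\theta w_\theta$ with $|s_\theta|=1$ and $w_\theta\ge0$. Theorem 1 remains true if (ii) is read as "$z^\tau=\gamma s$ for some $|\gamma|=1$", and strong cospectrality is read as "each $E_\theta e_v$ is a unimodular multiple of $E_\theta e_u$".*

*Proof.* Formula (1) is unchanged. We still have $\Delta=2-2\mu$, and $s_\theta$ minimizes its summand among unimodular numbers. In $\Phi$, replace each square by

$$\tfrac12|z_\theta^t-\gamma s_\theta|^2+\tfrac12|z_\theta^{-t}-\gamma s_\theta|^2=2-2\cos(t\alpha_\theta)\operatorname{Re}(\gamma s_\theta).$$

Then $\Phi=2\mu-2\operatorname{Re}(\gamma B_t(u,v))$, whose minimum over unimodular $\gamma$ is $2\mu-2|B_t(u,v)|$. Identity (4) holds for all unimodular $\gamma$. Now $\Phi=0$ means $z^t=z^{-t}=\gamma s$. So $z^t$ again has entries $\pm1$, and the proof ends as before. $\blacksquare$

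## 5. Two classifications without Conway–Jones

In [1], the next two theorems rely on the Conway–Jones classification of rational relations between cosines [14]. A more elementary fact suffices. If $\theta$ is the cosine of a rational multiple of $\pi$, then $2\theta=z_\theta+z_\theta^{-1}$ is an algebraic integer.

This test is standard in the study of periodic Grover walks [15]; for periodicity on strongly regular graphs, see [16, 17]. We apply it to rational products, using the fact that a rational algebraic integer is an integer.

### Toroidal grids

The vertices and faces of the toroidal $(n,m)$-grid are both indexed by $\mathbb Z_n\times\mathbb Z_m$. The face $f$ contains four arcs, with tails $f+\varepsilon$ for $\varepsilon\in\{0,1\}^2$.

In the *vertex-face walk*, $\phi_x$ is the normalized indicator vector of the arcs with tail $x$. Also $P=MM^T$, where the columns of $M$ are the normalized indicator vectors of the arcs in each face.

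**Theorem 4** ([1, Theorem 6.1]). *This walk is periodic if and only if $\min\{n,m\}\le2$ or $n=m=4$.*

*Proof.* We have $N^TM=\frac14(I+S_n)\otimes(I+S_m)$, where $S_n$ is the cyclic shift. Also $B=2(N^TM)(N^TM)^T-I$. So the eigenvalues of $B$ are given by

$$2\theta+2=\frac{|1+\zeta|^2}{2}\cdot\frac{|1+\eta|^2}{2},\qquad \zeta^n=\eta^m=1. \tag{6}$$

The corresponding eigenvectors are characters and have no zero entries, so $E_\theta(u,u)>0$ for all $\theta$ and $u$. By Corollary 2, the walk is periodic (at all vertices, with a common period) exactly when every eigenvalue is the cosine of a rational multiple of $\pi$.

If $n\le2$, then $\theta=-1$ or $\theta=\operatorname{Re}\eta$, and the case $m\le2$ is symmetric. If $n=m=4$, then $\theta\in\{-1,-\frac12,0,1\}$. So these walks are periodic.

Conversely, suppose the walk is periodic and $n,m\ge3$. Evaluating $(x^n-1)/(x-1)$ for odd $n$, and $1+x^2+\dots+x^{n-2}$ for even $n$, at $x=-1$ gives

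$$\rho_n:=\prod_{\zeta^n=1,\ \zeta\ne\pm1}\frac{|1+\zeta|^2}{2}=\begin{cases}2^{1-n}&\text{if $n$ is odd},\\ (k/2^{k-1})^2&\text{if } n=2k.\end{cases}$$

Thus $\rho_n$ is a rational number in $(0,1]$, and it equals $1$ only for $n=4$.

The product of (6) over all $\zeta,\eta\ne\pm1$ is $\rho_n^{m'}\rho_m^{n'}$, where $n',m'\ge1$ count these $\zeta$ and $\eta$. This product is a positive rational algebraic integer, so it is at least $1$. Hence $n=m=4$. $\blacksquare$

### Strongly regular graphs

In the *arc-reversal walk* on a graph, $\phi_x$ is as above and $R$ reverses each arc. For a $k$-regular graph with adjacency matrix $A$, this gives $B=A/k$. As usual, strongly regular graphs are neither complete nor edgeless.

**Theorem 5** ([1, Theorem 5.3]). *A strongly regular graph has peak state transfer between some pair with $\Lambda\ne\emptyset$ if and only if it is a disjoint union of copies of $K_2$, or $K_{m,m}$, or $K_{m,m,m}$.*

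*Proof.* Let the parameters be $(n,k,a,c)$, and let $J$ be the all-ones matrix. We use the following standard facts [18, Chapter 10]. On $\mathbf 1^\perp$, the matrix $A$ has two distinct eigenvalues $\lambda,\lambda'$, with $\lambda\lambda'=c-k$. The graph is a disjoint union of cliques if $c=0$, and complete multipartite if $c=k$. Otherwise both it and its complement are connected.

Note also that there is no peak transfer if $z^d=\mathbf 1$ for some odd $d$. Indeed, raising (5) to the power $d$ would make $s$ constant.

*Case $0<c<k$.* Connectivity of the graph and its complement gives $k-n<\lambda,\lambda'<k$. So the projection onto the $\lambda$-eigenspace,

$$\frac{1}{\lambda-\lambda'}\Big(A-\lambda'I-\frac{k-\lambda'}{n}J\Big),$$

has no zero off-diagonal entry. The same holds for $\lambda'$, so $\lambda/k$ and $\lambda'/k$ lie in $\Lambda$ for every pair.

Peak transfer therefore makes $-(2\lambda/k)(2\lambda'/k)=4(k-c)/k^2$ a positive integer. Then $k^2\le4(k-c)\le4(k-1)$, so $k=2$ and $c=1$. The graph is the pentagon. There $z^5=\mathbf 1$, so there is no peak transfer.

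*Case $c=0$.* Since $\Lambda\neq\emptyset$, the vertices $u,v$ lie in one clique. Then $\Lambda=\{1,-1/k\}$ and $s=(1,-1)$. Peak transfer needs $2/k\in\mathbb Z$. For $k=1$ we have $z=s$, so it occurs. For $k=2$ we have $z^3=\mathbf 1$, so it does not.

*Case $c=k$.* Let there be $\ell\ge2$ parts of size $m\ge2$, and let $F$ be the matrix that averages over each part. The eigenvalues $1$, $-1/(\ell-1)$, $0$ of $B$ have projections $J/n$, $F-J/n$, $I-F$ respectively. The second projection has no zero entry. So peak transfer needs $2/(\ell-1)\in\mathbb Z$, that is, $\ell\in\{2,3\}$.

Conversely, take $u,v$ in the same part, so that $s=(1,1,-1)$. If $\ell=2$, then $z=(1,-1,i)$ and $z^2=s$. If $\ell=3$, then $z=(1,e^{2\pi i/3},i)$ and $z^6=s$. In both cases (5) gives peak transfer. $\blacksquare$

## References

1. K. Guo and V. Schmeits, *State transfer in discrete-time quantum walks via projected transition matrices*, arXiv:2411.05560. Numbering follows the version dated January 13, 2025.
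2. K. Guo and V. Schmeits, *Perfect state transfer in quantum walks on orientable maps*, Algebr. Comb. 7 (2024), 713–747.
3. S. Kubota and E. Segawa, *Perfect state transfer in Grover walks between states associated to vertices of a graph*, Linear Algebra Appl. 646 (2022), 238–251.
4. H. Zhan, *An infinite family of circulant graphs with perfect state transfer in discrete quantum walks*, Quantum Inf. Process. 18 (2019), Paper 369.
5. S. Kubota and K. Yoshino, *Symmetry of graphs and perfect state transfer in Grover walks*, preprint, 2024.
6. A. Chan and H. Zhan, *Pretty good state transfer in discrete-time quantum walks*, J. Phys. A 56 (2023), 165305.
7. Y. Xu and H. Zhan, *Subspace state transfer in coined quantum walks*, arXiv:2511.06750.
8. G. Coutinho and C. Godsil, *Graph Spectra and Continuous Quantum Walks*, manuscript.
9. G. Coutinho, K. Guo and V. Schmeits, *Peak state transfer in continuous quantum walks*, arXiv:2505.11986.
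10. K. Bhakta and B. Bhattacharjya, *Perfect state transfer in Grover walks on generalized Bethe trees*, arXiv:2611.32469.
11. X. Song, *Perfect state transfer under matrix powers: parity and spectral arithmetic*, arXiv:2609.18018.
12. C. Godsil and J. Smith, *Strongly cospectral vertices*, Australas. J. Combin. 88 (2024), 1–21.
13. M. Szegedy, *Quantum speed-up of Markov chain based algorithms*, Proc. 45th IEEE FOCS (2004), 32–41.
14. J. H. Conway and A. J. Jones, *Trigonometric Diophantine equations (On vanishing sums of roots of unity)*, Acta Arith. 30 (1976), 229–240.
15. S. Kubota, *Periodicity of Grover walks on bipartite regular graphs with at most five distinct eigenvalues*, arXiv:2111.15074.
16. Yu. Higuchi, N. Konno, I. Sato and E. Segawa, *Periodicity of the discrete-time quantum walk on a finite graph*, Interdiscip. Inform. Sci. 23 (2017), 75–86.
17. Y. Yoshie, *Periodicity of Grover walks on distance-regular graphs*, arXiv:1805.07681.
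18. C. Godsil and G. Royle, *Algebraic Graph Theory*, Springer, 2001.
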